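# Calibration-free steelyard thermometry with impurity lines on optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorelik and Blümer proposed to measure the temperature of lattice fermions by tuning impurity bonds until two short-range correlations cross. Their crossing temperature has to be computed numerically for each host. We construct crossings whose temperature is known in advance. For a line of $L$ impurities attached at one end to an arbitrary host, two explicit combinations of equal-time correlations bound the temperature rigorously from above and below.

For noninteracting or hard-core impurities, only densities and nearest-neighbor bonds enter, the chemical potential need not be known, and the bounds close as $e^{-2L\ln L+O(L)}$. At half filling, four noninteracting impurities suffice for a systematic error below $0.05\%$, and the shot noise stays bounded as $L$ grows. We prove that no measurement on this line can improve the leading exponent. For impurities with any finite interaction, the bounds still close faster than exponentially.

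## I. Introduction

The temperature of fermions in an optical lattice is usually inferred by comparing nearest-neighbor (NN) spin correlations with numerical data. This remains the practice in the coldest and in doped Hubbard systems [1,2]. It presupposes the model, and it requires simulations in just those regimes where experiments are meant to surpass them.

Engineered impurities offer another route. Using determinantal quantum Monte Carlo, Gorelik and Blümer [3] found that impurities with reduced hopping $t'$ create pronounced magnetic patterns in the half-filled square-lattice Hubbard model. The spin correlation of an impurity pair crosses that of other bonds at a temperature which moves with $t'$. They suggested using $t'$ as the counterweight of a steelyard balance. The calibration curve, however, comes from a simulation of one particular host, and it changes with the interaction, filling and lattice.

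Several other approaches reduce the reliance on numerics. Fluctuation thermometry [4] is model free, but needs a compressible gas and density correlations summed over all distances. Detailed balance gives the temperature from a complete frequency-resolved spectrum [5]. Small probes at finite coupling require a model of their environment [6]. A buffer region suppresses the influence of that environment, with exponential estimates in the buffer width [7]. Closest to our aim is Hamiltonian learning from Gibbs states. Energy-entropy inequalities give certified parameter intervals, which are proved to close for commuting Hamiltonians [8]. Other algorithms converge for general local Hamiltonians, using many-body measurements [9]. We know of no earlier result that determines the best host-independent accuracy of a probe of given size.

In this paper, we consider a line of impurities that touches the host at one end. We show that its steelyard balance exists for every host and obeys a universal linear calibration, with an explicit error that is optimal to leading order in the exponent.

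All results are analytical. We combine the symmetry of the Laplace-transformed spectrum used in Ref. [5] with the recursion method for chains [10]. The polynomials we need come from Lambert's continued fraction for $\tanh$, which Ozaki applied to the Fermi function [11]. Polynomial approximations to detailed balance also appear in Ref. [9], and moment inequalities for thermal spectra are classical [12]. Here, the definite sign of the remainder turns a static measurement into a temperature bound.

## II. Model and methods

We consider $L\ge2$ impurity sites with

$$H=\sum_{j=1}^{L}h_j-\mu\sum_{j=1}^{L}\sum_\sigma n_{j\sigma}+H_{\rm host},\qquad h_j=-t'\sum_\sigma\big(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm h.c.}\big)+U'n_{j\uparrow}n_{j\downarrow}. \tag{1}$$

Here $t'>0$, and $\mu$ is measured from the impurity level. The host Hamiltonian is any Hermitian operator, even in the fermions, on site $L+1$ and finitely many further sites. It includes its own chemical potential, and its couplings may be arbitrarily strong. As in Ref. [3], the whole system is in the state $e^{-\beta H}/Z$, with $\beta=1/T$. No estimate below depends on the size of the host.

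Let $\mathcal L=[H,\cdot\,]$. In terms of the eigenstates of $H$, an operator $X$ has the spectral measure

$$\Phi_X=Z^{-1}\sum_{a,a'}e^{-\beta E_a}|\langle a'|X|a\rangle|^2\,\delta_{E_{a'}-E_a}.$$

For real polynomials $p,q$, this definition gives

$$\int pq\,d\Phi_X=\big\langle[p(\mathcal L)X]^\dagger\,q(\mathcal L)X\big\rangle,\qquad \Phi_{X^\dagger}(\{-\omega\})=e^{-\beta\omega}\,\Phi_X(\{\omega\}). \tag{2}$$

We call a finitely supported positive measure *thermal* if $\Phi(\{-\omega\})=e^{-\beta\omega}\Phi(\{\omega\})$, and write $M_k=\int\omega^k d\Phi$. For a trial inverse temperature $b>0$, we define

$$F_r(b)=\int\omega\,q_r(-b\omega/2)\,d\Phi,\qquad q_r(z)=\sum_{k=0}^{r}\frac{z^k}{k!}\prod_{i=0}^{k-1}\frac{2r-2i}{2r-i}. \tag{3}$$

The $q_r$ are the reverse Bessel polynomials, normalized to $q_r(0)=1$. Throughout, $r=2L-2$ or $r=2L-1$, so that $F_r$ is linear in $M_1,\dots,M_{2L}$.

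**Lemma.** *Let $\Phi$ be thermal with $M_2>0$.*

*(a) If $F_{2L-2}(b)\le0$, then $\beta<b$. If $F_{2L-1}(b)\ge0$, then $\beta>b$.*

*(b) If $|\beta-b|\ge\epsilon b>0$, then ${\rm sgn}(\beta-b)\,F_r(b)\ge\epsilon\Gamma-\delta$, where*

$$\Gamma=\frac{bM_2}{2}\,{\rm sech}^2\!\left[\frac{(1+\epsilon)b}{2}\sqrt{\frac{M_4}{M_2}}\right],\qquad \delta=\frac{(b/2)^{2L-1}M_{2L}}{(4L-3)!!}. \tag{4}$$

*Proof.* Let $q_r^+$ and $q_r^-$ be the even and odd parts of $q_r$. We use three standard identities for the modified spherical Bessel functions $i_r$, which are positive for $z>0$ [13]:

$$q_r^+\sinh z-q_r^-\cosh z=\frac{(-1)^rz^{r+1}i_r(z)}{(2r-1)!!},$$

$$i_r(z)=\frac12\int_{-1}^1P_r(s)e^{zs}ds,\qquad \cosh z=\sum_{l\ \rm even}(2l+1)\,i_l(z).$$

Since the Legendre polynomials obey $|P_r|\le1$, the second identity gives $i_r\le z^{-1}\cosh z$. For even $r$, the third gives $i_r\le(2r+1)^{-1}\cosh z$. We apply these to $r=2L-1$ and $r=2L-2$, respectively. In both cases, the odd function $R_r=(-1)^r(q_r^+\tanh z-q_r^-)$ satisfies

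$$0<R_r(z)\le\frac{z^{2L-1}}{(4L-3)!!}\qquad(z>0). \tag{5}$$

For any odd function $g$, pairing $\omega$ with $-\omega$ shows that $\int g\,d\Phi=\int g\tanh(\beta\omega/2)\,d\Phi$. Taking $g=\omega q_r^+(b\omega/2)$ yields

$$F_r(b)=\int\omega\,q_r^+\!\Big(\frac{b\omega}2\Big)\Big[\tanh\frac{\beta\omega}2-\tanh\frac{b\omega}2\Big]d\Phi+(-1)^r\int\omega R_r\Big(\frac{b\omega}2\Big)d\Phi. \tag{6}$$

Because $q_r^+\ge1$, the first integral has the sign of $\beta-b$. By Eq. (5), the second integral lies in $(0,\delta]$. This proves (a).

In case (b), the interval between $\beta$ and $b$ contains a subinterval of $[0,(1+\epsilon)b]$ of length $\epsilon b$. The first integral therefore has modulus at least

$$\frac{\epsilon b}{2}\int\omega^2\,{\rm sech}^2\frac{(1+\epsilon)b\omega}{2}\,d\Phi.$$

The product formula for $\cosh$ shows that $\ln\cosh\sqrt y$ is concave in $y\ge0$, so ${\rm sech}^2\sqrt y$ is convex. Jensen's inequality for the probability measure $\omega^2d\Phi/M_2$ gives the lower bound $\epsilon\Gamma$. ∎

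## III. Results

It remains to find thermal measures whose first $2L$ moments can be measured on sites $1,\dots,L+1$ without knowledge of the host. We begin with lines for which densities and NN bond correlations suffice. Bond correlations can be mapped onto densities by double-well rotations [14].

### A. Impurities without local interaction

Let $U'=0$. We fix one spin component and write

$$n_j=\langle c_j^\dagger c_j\rangle,\qquad K_j=\langle c_j^\dagger c_{j+1}+{\rm h.c.}\rangle,\qquad n_0=K_0=0.$$

Define the Chebyshev polynomials $u_j(x)$ by $u_{-1}=0$, $u_0=1$ and $u_{j+1}=xu_j-u_{j-1}$.

For $j\le L$, the operator $c_j^\dagger$ commutes with the host. Hence, with $c_0=0$,

$$(\mathcal L+\mu)c_j^\dagger=-t'(c^\dagger_{j-1}+c^\dagger_{j+1}). \tag{7}$$

It follows that $c_j^\dagger=(-1)^{j-1}u_{j-1}[(\mathcal L+\mu)/t']\,c_1^\dagger$ for $j\le L+1$.

Let $\rho_e$ be $\Phi_{c_1^\dagger}$ in the variable $x=(\mu+\omega)/t'$, and let $\rho_o$ be $\Phi_{c_1}$ in the variable $x=(\mu-\omega)/t'$. These are the empty and occupied parts of the spectrum of the end site. Equation (2) gives $\rho_o=e^{-\beta(t'x-\mu)}\rho_e$ and, for $j,k\le L+1$,

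$$\int u_{j-1}u_{k-1}\,d\rho_o=(-1)^{j+k}\langle c_j^\dagger c_k\rangle,\qquad \int u_{j-1}u_{k-1}\,d\rho_e=(-1)^{j+k}\langle c_kc_j^\dagger\rangle. \tag{8}$$

Thus $u_0,\dots,u_L$ are orthonormal for $\rho=\rho_o+\rho_e$, whatever the host. Up to order $2L$, the moments of $\rho$ are therefore those of the semicircle law on $[-2,2]$. The odd moments vanish, and the even ones are the Catalan numbers $C_k\le4^k$. The identities $u_{2j}=u_j^2-u_{j-1}^2$ and $u_{2j-1}=u_{j-1}(u_j-u_{j-2})$ give, for $j\le L$,

$$\int u_{2j}\,d\rho_o=n_{j+1}-n_j,\qquad \int u_{2j-1}\,d\rho_o=-\tfrac12(K_j-K_{j-1}). \tag{9}$$

We now set $\mu=0$, as holds for the particle-hole symmetric model of Ref. [3]. The thermal measure $\Phi=\Phi_{c_1}+\Phi_{c_1^\dagger}$ then has

$$M_{2k}=C_k\,t'^{2k}\quad(k\le L),\qquad \int u_{2j-1}(\omega/t')\,d\Phi=K_j-K_{j-1}. \tag{10}$$

Consequently,

$$F_r=t'\Big(\sum_{j=1}^Lw_jK_j-w_0\Big),$$

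with weights that depend only on $r$ and $\lambda=bt'/2$. We keep $\lambda$ fixed and use $t'$ as the counterweight.

**Theorem 1.** *Let $U'=\mu=0$, $\lambda>0$, and let $0<\epsilon<1$ satisfy*

$$\epsilon>\frac{C_L\,\lambda^{2L-2}}{(4L-3)!!}\cosh^2\!\big[\sqrt2\,(1+\epsilon)\lambda\big]. \tag{11}$$

*For every host and every $T>0$, each of the two balances $\sum_jw_jK_j=w_0$ is reached at some $t'>0$. Every balance point obeys*

$$\left|\frac{t'}{2\lambda T}-1\right|<\epsilon. \tag{12}$$

*Moreover, $t'/2\lambda$ is a lower bound on $T$ for $r=2L-2$ and an upper bound for $r=2L-1$.*

*Proof.* Inserting Eq. (10) into Eq. (4) gives

$$\Gamma=t'\lambda\,{\rm sech}^2[\sqrt2(1+\epsilon)\lambda],\qquad \delta=\frac{t'C_L\lambda^{2L-1}}{(4L-3)!!}.$$

So Eq. (11) states that $\epsilon\Gamma>\delta$. Since $\beta/b=t'/(2\lambda T)$, part (b) of the Lemma makes $F_r$ negative for $t'\le2\lambda T(1-\epsilon)$ and positive for $t'\ge2\lambda T(1+\epsilon)$. A zero exists by continuity. Part (a) gives the last claim. ∎

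The parameters $t'=0.5t$ and $T=0.25t$ of Ref. [3] correspond to $\lambda=1$. At this value, Eq. (11) is satisfied as follows:

| Impurities $L$ | 3 | 4 | 5 |
|---|---|---|---|
| Guaranteed relative error $\epsilon$ | $3\times10^{-2}$ | $5\times10^{-4}$ | $6\times10^{-6}$ |

For example, Eq. (10) gives $M_1=t'K_1$, $M_3=t'^3(K_1+K_2)$ and $M_5=t'^5(K_1+3K_2+K_3)$. With $L=3$ and $\lambda=1$, the two tests read

$$\begin{aligned}151K_1+48K_2+K_3\le125\ &\Rightarrow\ T>t'/2,\\ 276K_1+93K_2+3K_3\ge232\ &\Rightarrow\ T<t'/2.\end{aligned} \tag{13}$$

The small systematic error does not come at the price of large weights. To see this, expand $x\,q_r^+(\lambda x)=\sum_{j=1}^L\gamma_ju_{2j-1}(x)$, so that $w_j=\gamma_j-\gamma_{j+1}$ with $\gamma_{L+1}=0$. The recursion for $u_j$ shows that $\gamma_j\ge0$. At $x=2$ we have $u_{2j-1}=2j$, and $q_r^+\le\cosh$ by Eq. (3). Hence

$$\sum_{j=1}^L|w_j|\le2\cosh2\lambda. \tag{14}$$

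The even bonds can be measured in one setting and the odd bonds in another. With $\mathcal N$ snapshots of each, the estimate of $F_r$ has a standard deviation of at most $2t'\cosh(2\lambda)/\sqrt{\mathcal N}$. If $\epsilon$ exceeds twice the right side of Eq. (11), then $|F_r|\ge\epsilon\Gamma/2$ outside the window (12). The sign of $F_r$ is then fixed with high probability by $O(\epsilon^{-2})$ snapshots, uniformly in $L$ and in the host.

Theorem 1 also holds for the spin line $2t'\sum_{j\le L}(S_j^xS_{j+1}^x+S_j^yS_{j+1}^y)$ attached to an arbitrary magnet. Indeed, Jordan-Wigner fermions with strings starting at site 1 commute with the host for $j\le L$. With alternating signs they obey Eq. (7) at $\mu=0$, and $K_j=-2\langle S_j^xS_{j+1}^x+S_j^yS_{j+1}^y\rangle$.

### B. Optimality of the balance

Could a more elaborate measurement on the same line do much better? Fix $t'$ and $\beta=2\lambda/t'$, with $U'=\mu=0$. Consider two hosts, at inverse temperatures $\beta$ and $\beta'\ge\beta$, that produce the same reduced density matrix on sites $1,\dots,L+1$. No measurement on these sites can distinguish them, with any number of copies. Let $\epsilon_L^*$ be the supremum of $\beta'/\beta-1$ over all such pairs.

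**Theorem 2.** *Any $\epsilon$ admitted by Theorem 1 satisfies $\epsilon_L^*\le\epsilon$. Conversely, for $L\ge\lambda$,*

$$\epsilon_L^*\ge\frac{1}{8\lambda(2L+1)(L+1)^2}\left(\frac{\lambda}{60\,e\,L}\right)^{2L}. \tag{15}$$

*In particular, $\ln\epsilon_L^*=-2L\ln L+O(L)$ at fixed $\lambda$.*

*Proof.* Take $b=\beta$. Part (a) of the Lemma gives $F_{2L-1}<0$ for the first host. If $\beta'\ge(1+\epsilon)\beta$, part (b) gives $F_{2L-1}>0$ for the second, so the reduced states differ. This proves the upper bound.

For the lower bound, we hide the temperature difference in weak peaks at high energy. Set $t'=1$ and

$$N=2L,\qquad \Omega=\frac{5L}{\lambda}\ge5,\qquad W=\frac{1}{2(L+1)^2(2\Omega)^N},\qquad y_i=1+\frac iN\quad(0\le i\le N).$$

Let $\pi_i=\frac12(\delta_{\Omega y_i}+\delta_{-\Omega y_i})$ and $\rho_s=\frac{W}{N+1}\sum_i\pi_i$. Let $\rho_*$ be the end-site spectral measure of a uniform chain of $N+1$ sites. It is symmetric, lies in $[-2,2]$, and makes $u_0,\dots,u_N$ orthonormal. Define

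$$\rho=(1-g)\rho_*+\rho_s,\qquad g(x)=\sum_{k=0}^Lu_{2k}(x)\int u_{2k}\,d\rho_s.$$

We have $|u_{2k}|\le2k+1$ on $[-2,2]$, and $|u_{2k}(x)|\le x^{2k}$ outside. So $|g|\le(L+1)^2W(2\Omega)^N=1/2$ on $[-2,2]$, and $\rho$ is positive. By construction, $\int u_l\,d\rho=\delta_{l0}$ for $l\le N$. Thus $\rho$ has the semicircle moments up to order $N$.

Next, put $\beta'=\beta+\Delta$ and $\rho'=\rho+\sum_i\eta_i\pi_i$. For $0\le l\le N$, we require

$$\begin{aligned}\sum_i\eta_iy_i^l&=0&&(l\text{ even}),\\ \sum_i\eta_iy_i^l\tanh\frac{\beta'\Omega y_i}{2}&=\Omega^{-l}\int x^l\Big(\tanh\frac{\beta x}2-\tanh\frac{\beta'x}2\Big)d\rho&&(l\text{ odd}).\end{aligned} \tag{16}$$

Each right side has modulus at most $\Omega^{-l}(\Delta/2)2^{l+1}\le\Delta$.

The matrix of this system is $V+E$, where $V_{li}=y_i^l$. Since $\beta\Omega=5N$, the correction obeys $|E_{li}|\le2^{N+1}e^{-5N}$. The entries of $V^{-1}$ are the coefficients of the Lagrange polynomials for the nodes $y_i$, so

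$$\sum_{i,l}|(V^{-1})_{il}|\le\sum_i\prod_{j\ne i}\frac{1+y_j}{|y_i-y_j|}\le\sum_i\frac{(3N)^N}{i!\,(N-i)!}\le(6e)^N.$$

Hence $\|V^{-1}E\|\le2(12/e^4)^N<1/2$ on $\ell^1$. The system therefore has a solution with $\sum_i|\eta_i|\le2(6e)^N\Delta$. The choice

$$\Delta=\frac{W}{2(N+1)(6e)^N}$$

keeps $\rho'$ positive, and $\Delta/\beta$ equals the right side of Eq. (15).

Both $\rho$ and $\rho'$ are symmetric, finitely supported probability measures. By Gram-Schmidt orthogonalization, each is the end-site spectral measure of a finite chain without on-site potentials. The first $L$ hoppings equal 1, because $u_0,\dots,u_L$ are orthonormal. The rest of each chain defines a noninteracting host.

In the first system, $\rho_o=\frac12[1-\tanh(\beta x/2)]\rho$, and likewise for the second with $\beta'$ and $\rho'$. By symmetry and Eq. (16), the two occupied measures have equal moments up to order $2L$. Equation (8) then gives equal matrices $\langle c_j^\dagger c_k\rangle$ on sites $1,\dots,L+1$. Both states are Gaussian, so their reduced density matrices coincide. ∎

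Distance from the host alone does not give this accuracy. Suppose one calibrates just the end bond, $K_1=\int x\tanh(\lambda x)\,d\rho$. For a uniform chain of $m$ sites, the partial fractions of $\tanh$ give

$$K_1=\frac2\lambda\sum_{k\ge0}\left[1-\xi_k\frac{Q_{m-1}(\xi_k)}{Q_m(\xi_k)}\right],\qquad \xi_k=\frac{(k+\frac12)\pi}{\lambda},$$

where $Q_0=1$, $Q_1=\xi$ and $Q_{m+1}=\xi Q_m+Q_{m-1}$. Successive ratios $Q_{m-1}/Q_m$ differ by $(-1)^m/(Q_mQ_{m+1})$, and $Q_m\le(1+\xi)^m$. At the same temperature, the hosts with $m=L+1$ and $m=L+2$ thus give values of $K_1$ that differ by at least $(2\xi_0/\lambda)(1+\xi_0)^{-2L-3}$. This host dependence decays only exponentially.

### C. Doped hosts and impurities with increased local interaction

Away from half filling, $\mu$ is generally unknown. We eliminate it by taking $\Phi$ to be the distribution of $\omega=t'(x'-x)$ under $\rho_o(dx)\,\rho_e(dx')$. Exchanging $x$ and $x'$ multiplies the weight by $e^{-\beta\omega}$, so $\Phi$ is thermal for every $\mu$. By Eq. (9), the moments $M_1,\dots,M_{2L}$ are quadratic polynomials in the $n_j$ and $K_j$, with coefficients that contain only $t'$.

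The construction extends to $U'=\infty$. By this we mean that double occupancy is excluded on sites $1,\dots,L+1$. In that case, $n_j$ and $K_j$ are summed over spin.

**Theorem 3.** *Let $U'=0$ or $U'=\infty$, with arbitrary host and $\mu$. The tests in part (a) of the Lemma hold for this $\Phi$. Put $\nu=\min(n_1,1-n_1)$ and $\lambda=bt'/2$, and suppose that*

$$\epsilon>\frac{16^L\lambda^{2L-2}}{2\nu\,(4L-3)!!}\cosh^2\!\big[(1+\epsilon)\lambda\sqrt{5/\nu}\,\big]. \tag{17}$$

*Then $F_r(b)$ has the sign of $\beta-b$ whenever $|\beta/b-1|\ge\epsilon$.*

*Proof.* For $U'=0$, Eq. (8) gives

$$M_2=t'^2\big[n_1(1-n_2)+n_2(1-n_1)+K_1^2/2\big]\ge\nu t'^2.$$

Write $\rho_o=f\rho$ with $0\le f\le1$. Then $f(x)[1-f(x')]+f(x')[1-f(x)]\le1$. For even $k\le2L$, symmetrizing gives

$$M_k\le\tfrac12t'^k\iint(x-x')^k\,d\rho\,d\rho,$$

and the integral takes its semicircle value. Hence $M_4\le5t'^4$ and $M_{2L}\le\frac12(4t')^{2L}$. With these bounds, Eq. (17) implies $\epsilon\Gamma>\delta$.

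For $U'=\infty$, we use the spin-charge factorization of the hard-core chain [15]. A state of sites $1,\dots,L+1$ is a state of spinless fermions $a_j$ together with the ordered list of their spins. Hopping acts only on the fermions.

Let $d^\dagger_{j\sigma}$ apply $a_j^\dagger$ and put $\sigma$ at the front of the list. The spins to the right of site $j$ are unchanged, so this is an odd operator on sites $1,\dots,j$. For $j\le L$, it commutes with the host and obeys Eq. (7). Furthermore,

$$\sum_\sigma d^\dagger_{j\sigma}d_{k\sigma}=a_j^\dagger a_k,\qquad d_{k\sigma}d^\dagger_{j\sigma}=a_ka_j^\dagger.$$

Build $\rho_o$ from $\sum_\sigma\Phi_{d_{1\sigma}}$ and $\rho_e$ from $\frac12\sum_\sigma\Phi_{d^\dagger_{1\sigma}}$. Equations (8) and (9) then hold with $a_j$ in place of $c_j$. The ratio $\rho_o/\rho_e$ acquires a factor 2, which cancels in the thermal property of $\Phi$. The argument for $U'=0$ now applies unchanged. ∎

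The error is again at most $e^{-2L\ln L+O(L)}$, provided that the measured filling $n_1$ stays away from 0 and 1.

### D. Impurities with arbitrary finite interaction

Finally, we allow any finite $U'$. This includes the hopping-type impurities of Ref. [3], which have the same interaction as the host. We take $\Phi=\Phi_X$ with $X=S_1^z$.

**Theorem 4.** *For any finite $U'$ and $\mu$, the two $F_r(b)$ are expectation values of operators on sites $1,\dots,L+1$ that depend only on $t'$, $U'$ and $b$. The tests in part (a) of the Lemma hold. For $L\ge L_0$, each $F_r$ has a zero in $[\beta/2,2\beta]$, and all its zeros there obey*

$$|\beta/b-1|\le(A/\ln L)^{2L}.$$

*The constants $A$ and $L_0$ depend only on $\beta t'$, $\beta U'$ and $\beta\mu$.*

*Proof.* By induction, $\mathcal L^kX$ conserves particle number and acts on sites $1,\dots,k+1$ for $k\le L$. It involves neither $\mu$ nor the host. Equation (2) gives the first claim.

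To bound $\delta$, we count nested commutators, as is standard in one dimension [16]. The term $[h_{j_k},\dots[h_{j_1},X]\dots]$ vanishes unless $j_1=1$ and each later index exceeds the previous maximum by at most one. The number of such sequences is the Bell number $B_k$. With $h=2t'+|U'|\ge\|h_j\|$, we obtain

$$M_{2k}\le\tfrac14(2h)^{2k}B_k^2\qquad(k\le L).$$

The generating function $\sum_kB_ks^k/k!=\exp(e^s-1)$ at $s=\ln L$ gives $B_L\le L!\,(e/\ln L)^L$. Since $(4L-3)!!\ge L!\,(L-1)!$,

$$M_4\le16h^4,\qquad \delta\le\frac{L}{2b}\left(\frac{e\,b\,h}{\ln L}\right)^{2L}. \tag{18}$$

We also need a host-independent lower bound on $M_2$. We have $M_2=\frac14t'^2\langle(I_\uparrow-I_\downarrow)^2\rangle$, where $I_\sigma=i(c^\dagger_{2\sigma}c_{1\sigma}-{\rm h.c.})$ has eigenvalues $0,0,\pm1$. Thus $M_2\ge t'^2p/4$, where $p$ is the probability that $I_\uparrow\ne I_\downarrow$.

The terms of $H$ that act on sites 1 and 2 have total norm at most $v=2h+4|\mu|$. In the Gibbs state without them, these two sites are maximally mixed, and the same event has probability $5/8$. The relative entropy of that state with respect to the true one is at most $2\beta v$. Its monotonicity under the two-outcome measurement gives

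$$\tfrac58\ln(1/p)-\ln2\le2\beta v.$$

So $M_2/t'^2$ has a positive lower bound independent of $L$ and the host. The same follows for $\Gamma/t'$ when $b\in[\beta/2,2\beta]$ and $\epsilon\le1/2$. Equation (18) and part (b) of the Lemma now give $F_r(\beta/2)>0>F_r(2\beta)$ for large $L$, and confine the zeros as claimed. ∎

These observables involve many sites in general. For an impurity pair in the Heisenberg limit, however, they reduce to the spin correlations $s_{ij}=\langle\mathbf S_i\cdot\mathbf S_j\rangle$. Let $H=J(\mathbf S_1\cdot\mathbf S_2+\mathbf S_2\cdot\mathbf S_3)+H_{\rm host}$ with $J>0$, where spin 3 belongs to the host. In units of $J/2$, with Pauli vectors $\boldsymbol\tau_j$ and exchange operators $P_{ij}$,

$$\begin{aligned}\mathcal L\boldsymbol\tau_1&=(\boldsymbol\tau_2-\boldsymbol\tau_1)P_{12},\\ \mathcal L^2\boldsymbol\tau_1&=2(\boldsymbol\tau_1-\boldsymbol\tau_2)+(\boldsymbol\tau_3-\boldsymbol\tau_1)P_{23}P_{12}-(\boldsymbol\tau_2-\boldsymbol\tau_1)P_{12}P_{23}.\end{aligned}$$

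We sum $\Phi$ over the three components of $\boldsymbol\tau_1$. Using $\boldsymbol\tau_i\cdot\boldsymbol\tau_j=2P_{ij}-1$ and $\{P_{12},P_{23}\}=P_{12}+P_{23}+P_{13}-1$, Eq. (2) gives

$$\begin{aligned}M_1&=-8s_{12},& M_3&=-32s_{12}-16s_{23}+8s_{13},\\ M_2&=6-8s_{12},& M_4&=36-40s_{12}-16s_{23}+24s_{13}.\end{aligned}$$

The Lemma with $L=2$ and $b=2/J$ then yields, for every host,

$$\begin{aligned}20s_{12}+4s_{23}-2s_{13}\ge-9\ &\Rightarrow\ T>J/2,\\ 206s_{12}+44s_{23}-18s_{13}\le-99\ &\Rightarrow\ T<J/2.\end{aligned} \tag{19}$$

## IV. Conclusions

The impurity steelyard of Ref. [3] can be built so that it needs no calibration. With a noninteracting line at $\mu=0$, a weighted sum of NN correlations balances at $T=t'/2\lambda$ for every host, up to the explicit error of Theorem 1. No measurement on that line improves the leading exponent of this error. The bounds extend to unknown doping, to hard-core lines and, with slower convergence and more complicated observables, to any finite interaction.

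Our geometry differs from the embedded impurities of Ref. [3], since the line must touch the host at one end only. We have assumed known parameters on the line and thermal equilibrium, and have not estimated the equilibration time. The $O(L)$ term in the optimal exponent remains open, as does the optimal rate at finite nonzero $U'$.
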